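# When Do Behavior Strategies Suffice? Equilibrium Existence in Games of the Extensive Form without Perfect Recall

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which two-player extensive forms have a Nash equilibrium in behavior strategies for all payoffs. For every form without absent-mindedness, we show that it is enough to consider zero-sum payoffs. The property is also equivalent to a generic version of Kuhn's Theorem: for almost all payoffs, every equilibrium outcome is attained by an equilibrium in behavior strategies. For all forms without moves of nature, and for all forms with A-loss recall, we give a necessary and sufficient condition on the information structure. It excludes certain alternating paths in a graph on each player's sequences and can be tested in polynomial time.

**JEL-Classifications:** C72, D83.

## 1 Introduction

A player who randomizes can draw a complete plan before play starts, or she can toss a separate coin at each information set. Kuhn (1953) showed that the second method can always imitate the first exactly when she has perfect recall. Foo and Schipper (2026) carry this result to games with unawareness and study how much of its converse survives there. A main reason for interest in such results is equilibrium. Nash's theorem delivers mixed strategies, and Kuhn's Theorem turns them into behavior strategies. Without perfect recall, an equilibrium in behavior strategies may not exist (Wichardt, 2008).

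The converse of Kuhn's Theorem does not say when existence fails. It exhibits a mixed strategy that cannot be imitated, but the player may never need that strategy. Suppose that player 1 chooses a bit, forgets it, and chooses a second bit, after which player 2 moves. If player 2 observes the first bit, an equilibrium in behavior strategies exists for all payoffs. The same is true if he observes the second bit. If a coin decides which bit he observes, some zero-sum game has no such equilibrium. Player 1's memory is the same in all three cases. What differs is whether her opponent can force her to use the memory that she lacks.

Call a form *solvable* if it has a Nash equilibrium in behavior strategies for all payoffs. Our results concern two-player forms without absent-mindedness.

- Theorem 1 holds for all such forms. A form is solvable if and only if every zero-sum game on it has a saddle point in behavior strategies. In that case, for almost all payoffs, *every* equilibrium outcome is attained by an equilibrium in behavior strategies. Otherwise existence fails on an open set of payoffs.
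- Theorem 2 characterizes solvability by a graph condition when the players have A-loss recall, that is, when each loss of memory can be traced to a forgotten action of one's own.
- Theorem 3 shows that A-loss recall is necessary when nature does not move. This completes the characterization for such forms.

The condition can be tested in polynomial time. When it holds, saddle points in behavior strategies can be computed in polynomial time as well.

The corresponding question for pure strategies is classical. Dalkey (1953) characterized the forms that always have a pure equilibrium; see also Otter and Dunne (1953) and Birch (1955). Gurvich (1975, 1988) proved that a two-person game form has pure equilibria for all payoffs if it has them for zero-sum payoffs, and that this fails for three players. The first equivalence in Theorem 1 is an analogue of his theorem, with a different proof.

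A-loss recall is due to Kaneko and Kline (1995); see also Kline (2005). The closest work is Čermák, Bošanský, and Pěchouček (2016). For *given* payoffs and A-loss recall, they show that an equilibrium in behavior strategies exists exactly when the perfect-recall refinement has an equilibrium that respects the original information sets. They also show that deciding this is NP-hard. Tewolde et al. (2024) give further hardness results for given payoffs. Our condition does not involve payoffs. Finally, a memorandum of Thompson (1952) on the relation between mixed and behavior strategies announces a characterization of the structures "solvable by behavior strategies". We know only its abstract and have not compared its notion with ours.

Sections 2 and 3 introduce forms and strategies. Section 4 contains the results, including an application to unawareness. Section 5 discusses their limits.

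## 2 Games of the Extensive Form

An *extensive form* $\Gamma$ is a finite rooted tree with nodes $N$ and terminal nodes $Z$. Each nonterminal node belongs to player 1, player 2, or nature. Nature's moves have fixed positive probabilities, and $c(w)$ is their product along the path to $w$. Each player's nodes are partitioned into information sets, each with at least two actions. We write $wa$ for the successor of $w$ after action $a$. Throughout, there is *no absent-mindedness*: no path meets an information set twice. A *game on* $\Gamma$ is a pair of payoff vectors $u_1,u_2\in\mathbb R^Z$.

The *history* $\pi_i(w)$ lists, in order, player $i$'s information sets and actions on the path to $w$. Two histories *conflict* if they contain the same information set with different actions. Player $i$ has *perfect recall* if any two nodes in one of her information sets have the same history. She has *A-loss recall* if their histories are always equal or in conflict.

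Split each information set of player $i$ into *cells*, the maximal subsets on which $\pi_i$ is constant. The common history of a cell $k$ is $\pi(k)$. The *sequences* of player $i$ are the histories $\pi_i(w)$, $w\in N$. They consist of the empty sequence $\varnothing$ and the sequences $ka$, obtained by extending $\pi(k)$ with an action $a$ at $k$.

## 3 Strategies

A pure strategy *allows* $w$ if it chooses all of the player's actions on the path to $w$. The *plan* of a mixed strategy of player 1 is the vector $x$, where $x(w)$ is the probability that $w$ is allowed. Plans form a polytope $X$. Those of behavior strategies form a compact subset $X^b$. Define $Y$ and $Y^b$ likewise for player 2. We have $\sum_a x(wa)=x(w)$ at nodes of player 1, and $x(wa)=x(w)$ at other nodes.

A payoff vector $u$ gives the expected payoff
$$u(x,y)=\sum_{z\in Z}c(z)u(z)x(z)y(z).$$
Paying $1/c(w)$ at all terminal nodes following $w$, and zero elsewhere, gives $x(w)y(w)$. Hence the space $V$ of expected payoff functions is the span of the functions $x(w)y(w)$, $w\in N$. It contains the constants.

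An *equilibrium in behavior strategies* is a Nash equilibrium in $X^b\times Y^b$. It does not matter whether deviations are to mixed or behavior strategies, since pure strategies are of both kinds. We say that behavior strategies *suffice* for a player if, in every zero-sum game on $\Gamma$, she has a behavior strategy that guarantees the mixed-strategy value.

Since $x(w)$ depends only on $\sigma=\pi_1(w)$, we also write $x(\sigma)$. If $x(\pi(k))>0$, the *local behavior* of $x$ at $k$ is $b(ka)=x(ka)/x(\pi(k))$. The following lemma is known (see Čermák et al., 2016).

**Lemma 1.** *If player 1 has A-loss recall, then*
$$X=\Big\{x\ge0:\ x(\varnothing)=1,\ \sum_a x(ka)=x(\pi(k))\text{ for every cell }k\Big\}.$$
*A plan lies in $X^b$ if and only if its local behaviors at cells of the same information set agree wherever they are defined.*

**Proof.** Making the cells into information sets gives perfect recall. By Kuhn's Theorem, the plans of this refined form are the displayed set (von Stengel, 1996). It is enough to show that a pure strategy of the refined form allows at most one cell of each information set.

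Otherwise, take two allowed cells of one information set whose histories have minimal total length. These histories conflict at some information set. The strategy therefore allows two cells of that earlier information set and acts differently at them. They are distinct and have shorter histories, a contradiction. The last assertion follows from the definitions. $\square$

## 4 Solvability in Behavior Strategies

**Theorem 1.** *For every two-player extensive form $\Gamma$, the following are equivalent:*

1. *$\Gamma$ is solvable.*
2. *Behavior strategies suffice for both players.*
3. *For Lebesgue-almost all $(u_1,u_2)$, every Nash equilibrium in mixed strategies induces the same distribution on $Z$ as some equilibrium in behavior strategies.*

*If these statements fail, there is a nonempty open set of payoffs with no equilibrium in behavior strategies.*

The proof encodes a given equilibrium, including its threats off the path, in an auxiliary zero-sum game.

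Fix plans $x^*,y^*$, and put
$$N_1=\{w:x^*(w)>0\},\qquad N_2=\{w:y^*(w)>0\},\qquad N^*=N_1\cap N_2.$$
Let $X'$ be the projection of $X$ on the coordinates in $N_2$. Let $F$ be the smallest face of $X'$ containing the projection of $x^*$. Define $Y'$ and $G$ symmetrically, using $N_1$. We write $x\in F$ when the projection of $x$ lies in $F$.

Points of $F$ and $G$ vanish off $N^*$. If $x\in F$, $y\in G$, and $w\notin N^*$, then $x(w)y(w)=0$, as one sees at the first node outside $N^*$ on the path to $w$. So each $C\in V$ restricts to a bilinear function of the coordinates in $N^*$.

Let $D_F,D_G$ be the direction spaces of the two faces. If their dimensions agree, $\det C$ denotes the determinant of $C$ on $D_F\times D_G$ in fixed bases, with the value 1 in dimension zero. Call $(x^*,y^*)$ *regular* if $\dim F=\dim G$ and some $C_0\in V$ with $\det C_0\neq0$ vanishes on $\{x^*\}\times G$ and on $F\times\{y^*\}$.

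**Lemma 2.** *Let $\lambda$ be an affine function on $X'$ with $\lambda(x^*)=0$. There is $C\in V$ such that $C(x,y^*)=\lambda(x)$ for all $x\in X$, and $C(x,\cdot)=0$ whenever $x$ agrees with $x^*$ on $N_2$. The symmetric statement holds for player 2.*

**Proof.** At each node $w\in N_2$ of player 1, choose probabilities $b(wa)$ with $x^*(wa)=b(wa)x^*(w)$. Put $d_{wa}(x)=x(wa)-b(wa)x(w)$. By induction along paths, each $x(n)-x^*(n)$ with $n\in N_2$ is a linear combination of the $d_{wa}(x)$. Thus $\lambda=\sum\lambda_{wa}d_{wa}$ for some coefficients. Take
$$C(x,y)=\sum\lambda_{wa}\,d_{wa}(x)\,\frac{y(w)}{y^*(w)}.$$
This lies in $V$ because $y(wa)=y(w)$, and it has both properties. $\square$

The next lemma uses Sard's theorem in the manner of Harsanyi (1973) and Kreps and Wilson (1982).

**Lemma 3.** *For almost all $(u_1,u_2)$, every Nash equilibrium is regular.*

**Proof.** There are finitely many possible quadruples $(N_1,N_2,F,G)$, so fix one. Let $O\subseteq\operatorname{aff}F\times\operatorname{aff}G$ be the set of pairs with all coordinates in $N^*$ nonzero. It contains $\operatorname{ri}F\times\operatorname{ri}G$, where ri denotes relative interior. Define
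$$J_{x,y}:\mathbb R^Z\to D_F^*\times D_G^*,\qquad J_{x,y}u=\big(u(\cdot,y)|_{D_F},\ u(x,\cdot)|_{D_G}\big).$$

We claim that $J_{x,y}$ is onto for $(x,y)\in O$. If $(\delta,\eta)\in D_F\times D_G$ annihilates its image, then
$$\frac{\delta(w)}{x(w)}=-\frac{\eta(w)}{y(w)}\qquad(w\in N^*).$$
Both sides vanish at the root, and every move leaves at least one side unchanged. So $\delta=\eta=0$, proving the claim.

Let $M$ consist of the tuples $(x,y,u_1,u_2)$ with $(x,y)\in\operatorname{ri}F\times\operatorname{ri}G$, $u_1(\cdot,y)|_{D_F}=0$, and $u_2(x,\cdot)|_{D_G}=0$. Every equilibrium with our quadruple gives a point of $M$. By the claim, $M$ is a vector bundle over $\operatorname{ri}F\times\operatorname{ri}G$ of total dimension $2|Z|$. Let $p$ be its projection on payoffs.

The derivative of $p$ is invertible exactly when $\dim F=\dim G$ and both $\det u_1$ and $\det u_2$ are nonzero. If this never happens, $p(M)$ is null by Sard's theorem. So suppose that it happens at $(x^\circ,y^\circ,u_1^\circ,u_2^\circ)$.

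For $\det u\ne0$, there is a unique $(x_u,y_u)\in\operatorname{aff}F\times\operatorname{aff}G$ with $J_{x_u,y_u}u=0$. It depends rationally on $u$. Since $x_{u_2^\circ}=x^\circ$ and $y_{u_1^\circ}=y^\circ$, none of its coordinates in $N^*$ vanishes identically. Hence some $u^\circ$ has $\det u^\circ\ne0$ and $(x_{u^\circ},y_{u^\circ})\in O$.

Let $\Pi_{x,y}$ be the orthogonal projection onto $\ker J_{x,y}$. The function $(x,y)\mapsto\det(\Pi_{x,y}u^\circ)$ is rational, defined on $O$, and nonzero at $(x_{u^\circ},y_{u^\circ})$. Its zero set is therefore null. So are the part of $M$ above that set and the image of this part under $p$.

For payoffs outside that image, every equilibrium $(x^*,y^*)$ with our quadruple is regular. Take for $C_0$ the function $\Pi_{x^*,y^*}u^\circ$ minus its value at $(x^*,y^*)$. $\square$

**Proof of Theorem 1.** The payoffs that admit an equilibrium in behavior strategies form a closed set, by compactness of $X^b\times Y^b$. This gives $3\Rightarrow1$ and the final assertion. The implication $1\Rightarrow2$ follows by taking zero-sum payoffs.

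For $2\Rightarrow3$, Lemma 3 lets us consider a regular equilibrium $(x^*,y^*)$, with $C_0$ as in the definition. Put $v_2=u_2(x^*,y^*)$. We construct $\hat x\in X^b$ such that
$$\hat x=x^*\text{ on }N_2,\qquad u_2(\hat x,y)\le v_2\quad\text{for all }y\in Y.\tag{1}$$

Choose an affine function $\varphi$ that is zero on $F$ and negative on $X'\setminus F$. Choose $\psi$ zero on $G$ and positive on $Y'\setminus G$. Apply Lemma 2 to $u_2(\cdot,y^*)-v_2$, to $\varphi$, and, for player 2, to $\psi$. Call the resulting functions $C_1,C_\varphi,C_\psi$. Consider the zero-sum game in which player 1 receives
$$C^\theta=v_2-u_2+C_1+\theta(C_\varphi+C_\psi)+\theta^2C_0.$$
For small $\theta>0$, checking the vertices of $X'$ and $Y'$ gives
$$C^\theta(x^*,y)=v_2-u_2(x^*,y)+\theta\psi(y)+\theta^2C_0(x^*,y)\ge0,$$
$$C^\theta(x,y^*)=\theta\varphi(x)+\theta^2C_0(x,y^*)\le0.$$
Equality holds in the second line only for $x\in F$. Thus the value is zero, and every optimal plan $x$ of player 1 lies in $F$.

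For such an $x$, the function $C^\theta(x,\cdot)$ is nonnegative on $G$ and zero at $y^*\in\operatorname{ri}G$. It therefore vanishes on $G$. The same holds for $x^*$, so the projection of $x-x^*$ lies in the kernel of $C^\theta$ on $D_F\times D_G$. But $\det C^\theta$ is a polynomial in $\theta$ with leading coefficient $\det C_0\ne0$. For all small $\theta>0$, every optimal $x$ thus agrees with $x^*$ on $N_2$.

By statement 2, we can choose an optimal $x^\theta\in X^b$. Then $C_1(x^\theta,\cdot)=0$, so optimality gives $u_2(x^\theta,y)\le v_2+O(\theta)$ uniformly in $y$. Any limit point $\hat x$ as $\theta\to0$ satisfies (1).

Construct $\hat y\in Y^b$ symmetrically. The pair $(\hat x,\hat y)$ agrees with $(x^*,y^*)$ on $N^*$ and lies in $F\times G$, so it induces the same distribution on $Z$. By (1) and its counterpart, neither player can gain by deviating. $\square$

### 4.1 Conditions for a Characterization

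We now determine when behavior strategies suffice. The definitions are stated for player 1 and apply symmetrically to player 2.

A cell of player 1 is *exposed* if it contains two nodes with different histories of player 2. Form a graph on player 1's sequences with two kinds of edges.

- A *step of cell $k$* joins $\pi(k)$ to $ka$.
- A *link* joins distinct sequences $\pi_1(w)$ and $\pi_1(w')$ when $w,w'$ lie in one cell of player 2. A link also joins $ka$ and $ka'$, for $a\ne a'$, when $k$ is exposed.

A *chain* is a simple path that uses at most one step of each cell. Sequences $ka$ and $k'a'$ *clash* if $k,k'$ are distinct cells of one information set and $a\ne a'$.

A link records a ratio of probabilities that the opponent can force player 1 to maintain, as in matching pennies. A clash is a pair of choices that require her to distinguish cells which she cannot distinguish.

**Theorem 2.** *Suppose that both players have A-loss recall. Behavior strategies suffice for a player if and only if no chain in her graph joins two clashing sequences. Hence $\Gamma$ is solvable if and only if neither player has such a chain.*

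In the example of the introduction, the clashes are $\{00,11\}$ and $\{01,10\}$. If player 2 sees the first bit, the links are $00$–$01$ and $10$–$11$. Every path between clashing sequences then uses both steps at the root. If he sees the second bit, the links are $00$–$10$ and $01$–$11$. Every such path again uses two steps of one cell. If a coin decides, all four links are present, and $00$–$01$–$11$ is a chain.

Both directions of the proof use the following equations. Let $x^*\in X$ have support $W$, a set of sequences, and local behavior $b^*$. For $\rho\in\mathbb R^W$, consider
$$\rho(\pi(k))=\sum_{a:\,ka\in W}b^*(ka)\rho(ka)\qquad\text{for every cell }k\text{ with }\pi(k)\in W.\tag{2}$$
Constants solve (2). So does $\rho_x=x/x^*$ for every plan $x$ supported in $W$.

**Proof of Theorem 2.** The last sentence follows from the first and Theorem 1. We prove the first for player 1.

***Sufficiency.*** Assume that no chain joins a clash, and fix a zero-sum payoff $u$ with value $v$. Following Selten (1975), let $Y_\varepsilon$ consist of the plans with $y(g\gamma)\ge\varepsilon y(\pi(g))$ for every cell $g$ and action $\gamma$ of player 2. Here $\varepsilon>0$ is small. Take a saddle point $(x^*,y^*)$ on $X\times Y_\varepsilon$ such that $x^*$ is an extreme point of the set of player 1's optimal plans. Its value satisfies $v_\varepsilon\ge v$. Let $W$ be the support of $x^*$.

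*Step 1: If $\rho$ solves (2) and takes equal values at the ends of every link within $W$, then $\rho$ is constant.*

Subtracting a constant, assume $\rho(\varnothing)=0$. Put $x^\theta=x^*(1+\theta\rho)$ on $W$ and $x^\theta=0$ elsewhere. By Lemma 1, this is a plan for small $|\theta|$. We show that it is optimal.

Let $U(w)$ be the expected payoff from $w$ under the local behaviors of $x^*$ and $y^*$, completed arbitrarily where undefined. Summing the increments of $U$ along play gives, for all plans $x,y$,
$$u(x,y)-v_\varepsilon=\sum_kR_k(x,y)+\sum_gR_g(x,y),$$
where $k$ and $g$ range over the cells of players 1 and 2, and
$$R_k(x,y)=\sum_a x(ka)\sum_{w\in k}c(w)y(w)\,[U(wa)-U(w)],$$
$$R_g(x,y)=\sum_\gamma y(g\gamma)\sum_{w\in g}c(w)x(w)\,[U(w\gamma)-U(w)].$$
A cell's term vanishes if its owner uses there the local behavior that defines $U$. Changing $x^*$ or $y^*$ at a single cell therefore changes the payoff only through that cell's term. The saddle point property gives
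$$\sum_{w\in k}c(w)y^*(w)\,[U(wa)-U(w)]=0\quad\text{if }ka\in W,\tag{3}$$
$$R_g(x^*,y)\ge0\quad\text{for all }y\in Y_\varepsilon.\tag{4}$$
For (4), change $y^*$ at $g$ to the local behavior of $y$. The payoff changes by $R_g(x^*,y)\,y^*(\pi(g))/y(\pi(g))$, and both probabilities are positive.

Now fix $y\in Y_\varepsilon$ and examine the terms at $(x^\theta,y)$. Cells $k$ with $\pi(k)\notin W$ contribute nothing. For the other cells there are three cases.

- If $k$ is exposed, $\rho(ka)$ is the same for all $ka\in W$. So $x^\theta$ has the local behavior of $x^*$ at $k$, and $R_k=0$.
- If $k$ is not exposed, both $y(w)$ and $y^*(w)$ are constant on $k$. So $R_k=0$ by (3).
- At a cell $g$ of player 2, $\rho(\pi_1(w))$ has a common value $\rho_g$ over the nodes with $\pi_1(w)\in W$. So $R_g(x^\theta,y)=(1+\theta\rho_g)R_g(x^*,y)\ge0$.

Thus $x^\theta$ and $x^{-\theta}$ are both optimal. Since $x^*$ is extreme, $\rho=0$.

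*Step 2: Any two sequences in $W$ are joined by a chain.*

By Step 1, equations (2) and the link equations have rank $|W|-1$. Select $|W|-1$ independent rows. A link row is a difference $e_\sigma-e_{\sigma'}$ of unit vectors. The row of a cell $k$ is a linear combination of the step vectors $e_{\pi(k)}-e_{ka}$. At least one of these lies outside the span of the other selected rows.

We may therefore replace the selected cell rows, one at a time, by single step vectors while preserving independence. The resulting $|W|-1$ edges form a spanning tree of $W$ with at most one step of each cell. Every path in this tree is a chain.

*Step 3: Conclusion.*

By assumption, $W$ contains no clash. If two cells of one information set have their histories in $W$, then $W$ contains exactly one action at each, and it is the same action. By Lemma 1, every plan supported in $W$ lies in $X^b$. In particular, $x^*\in X^b$.

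Let $\varepsilon\to0$. Every plan in $Y$ is a limit of plans in $Y_\varepsilon$, so a limit point of the plans $x^*$ guarantees $v$. It lies in $X^b$ by compactness.

***Necessity.*** Suppose that a chain joins a clash. We construct a zero-sum game in which player 1 has a unique optimal plan, and this plan is not in $X^b$.

*Step 1: Assigning the links to distinct cells of player 2.*

Order player 2's cells linearly, so that each comes after all cells in its history. Compare his sequences by their last cells, with $\varnothing$ earliest. In each exposed cell $k$, choose a node $p_k$ for which $\pi_2(p_k)$ is latest. Let $g(k)$ be the last cell of that sequence. Put
$$S_g=\{\pi_1(w):w\in g\}\ \cup\ \{ka:k\text{ is exposed and }g(k)=g\}.$$
Call any pair of distinct sequences in $S_g$ a *$g$-edge*. Every link is a $g$-edge for some $g$.

Take a shortest path between the clashing sequences that uses $g$-edges and at most one step of each cell. It uses at most one $g$-edge for each $g$, since two could be replaced by a shortcut within $S_g$. List these edges as $\{\sigma_j,\sigma_j'\}$, $j=1,\dots,m$, with their cells in the order $g_1<\dots<g_m$.

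*Step 2: Choosing the plan.*

Let $W_0$ be the set of prefixes of vertices of the path, including the vertices themselves. Choose a default action $d(k)$ at each cell of player 1 as follows. If the path uses a step of $k$, take that action. Otherwise take an action with $kd(k)\in W_0$ if there is one, and any action if not. Let $W$ be the smallest superset of $W_0$ that contains $kd(k)$ whenever it contains $\pi(k)$.

The default steps and the $m$ listed edges connect $W$. They connect the vertices of the path. From any other element of $W_0$, default steps lead forward to a vertex of the path. From an element of $W\setminus W_0$, they lead backward to $W_0$.

Hence, when the weights $b^*$ are concentrated on default actions, equations (2) together with
$$\rho(\sigma_j)=\rho(\sigma_j'),\qquad j=1,\dots,m,\tag{5}$$
have only constant solutions. Rank cannot fall under small perturbations, so this remains true for nearby probability weights. Choose such weights so that their plan $x^*$ has support exactly $W$.

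We may also make the weights differ at the two clashing cells. If they agree, both clashing actions have positive weight at each cell, and we perturb one cell alone. Thus $x^*\notin X^b$.

*Step 3: Payoffs that test equations (5).*

Let $y^*$ be uniform at every cell. Write $\rho_x(\sigma)=x(\sigma)/x^*(\sigma)$ for $\sigma\in W$, and $\eta_y(\tau)=y(\tau)/y^*(\tau)$. For each cell $g$ of player 2, choose small, distinct, nonzero numbers $\xi_\gamma$ that sum to zero over its actions. Obtain $y^g$ from $y^*$ by multiplying the probability of $\gamma$ at $g$ by $1+\xi_\gamma$.

Say that $C\in V$ *tests* $(\sigma,\sigma')$ *at* $g$ if $C(x^*,\cdot)=0$, $C(\cdot,y^*)=0$, and
$$C(x,y^g)=\rho_x(\sigma)-\rho_x(\sigma'),\qquad C(x,y^{g'})=0\quad\text{for }g'>g.$$
Tests can be added and negated, so testability at $g$ is an equivalence relation on $W$.

Suppose that $\tau=g\gamma$, that $\tau'\ne\tau$ is no later than $\tau$, and that each pair in $\{\sigma,\sigma'\}\times\{\tau,\tau'\}$ is the pair of histories of some node. Then
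$$\big(\rho_x(\sigma)-\rho_x(\sigma')\big)\big(\eta_y(\tau)-\eta_y(\tau')\big)\tag{6}$$
lies in $V$. Its second factor is nonzero at $y^g$ and zero at $y^{g'}$ for $g'>g$. So a multiple of (6) is a test.

We claim that all of $S_g\cap W$ lies in one equivalence class. For $w,w'\in g$, apply (6) to the nodes $w,w',w\gamma,w'\gamma$. This handles the sequences $\pi_1(w)$ with $w\in g$.

Next let $ka\in W$, where $k$ is exposed and $g(k)=g$. Put $p=p_k$ and $\tau=\pi_2(p)$, and choose $p'\in k$ with $\pi_2(p')\ne\tau$. Let $w\in g$ be the node on the path to $p$. Consider a node $q$ of player 1 on that path after $w$, up to and including $p$. Let $l$ be its cell and $e$ its action toward $pa$.

Since $\pi_1(p')=\pi_1(p)$, the path to $p'$ contains a node $q'\in l$, with $q'=p'$ when $q=p$. We have $\pi_2(q)=\tau$. The history $\pi_2(q')$ is a prefix of $\pi_2(p')$, so it is no later than $\tau$. It differs from $\tau$, since otherwise $\pi_2(p')$ would properly extend $\tau$ and be later. Applying (6) to $q,q',qe,q'e$ tests $(\pi(l),le)$. These tests together join $ka$ to $\pi_1(w)$, which proves the claim.

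*Step 4: The game.*

Let $C_j$ be a test of $(\sigma_j,\sigma_j')$ at $g_j$ built from functions (6). For small $\theta>0$, give player 1 the payoff
$$C(x,y)=\sum_{j=1}^m\theta^jC_j(x,y)-\sum_{w:\,\pi_1(w)\notin W}x(w)y(w).$$
Then $C(x^*,\cdot)=0$ and $C(\cdot,y^*)\le0$, so the value is zero.

Let $x$ be optimal. Since $y^*$ is strictly positive, $C(x,y^*)\ge0$ forces $x$ to be supported in $W$. The function $C(x,\cdot)$ is nonnegative on $Y$ and zero at the relative interior point $y^*$, so it vanishes identically. Evaluating at $y^{g_j}$ and dividing by $\theta^j$ gives
$$\rho_x(\sigma_j)-\rho_x(\sigma_j')+\sum_{l>j}\theta^{\,l-j}C_l(x,y^{g_j})=0.$$
These equations are linear in $\rho_x$, hold for constants, and tend to (5) as $\theta\to0$. Together with (2), they have only constant solutions for small $\theta$. As $\rho_x(\varnothing)=1$, we obtain $x=x^*\notin X^b$. $\square$

### 4.2 Forms without Moves of Nature

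When nature does not move, no assumption on recall is needed.

**Theorem 3.** *A two-player extensive form without moves of nature is solvable if and only if both players have A-loss recall and neither player has a chain joining two clashing sequences.*

**Proof.** By Theorem 2, we need only show that solvability implies A-loss recall. Suppose that nodes $w,w'$ in an information set $h$ of player 1 have different histories that do not conflict.

We may assume that the histories differ as sets. If they differ only in order, consider the first position at which they differ. Replace $w,w'$ by the nodes on the two paths in the information set that occupies this position in $\pi_1(w)$. One of the new histories is a proper prefix of the other.

After relabeling, some information set $f$ of player 1 occurs on the path to $w$ but not on the path to $w'$. The paths separate at a node of player 2, because there is no conflict and no absent-mindedness. Choose distinct actions $\alpha,\beta$ at $h$. Define a zero-sum game by the following payoffs to player 1.

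- At $w$, she receives 1 for $\alpha$ and 0 for other actions.
- At $w'$, she receives 1 for $\beta$ and 0 for other actions.
- If play leaves the two paths earlier, she receives 1 if player 2 leaves them, $1/2$ if she leaves at $f$, and 0 if she leaves elsewhere.

Let $s$ follow both paths and choose $\alpha$. Let $s'$ do the same, except that it leaves at $f$ and chooses $\beta$. The mixture $\frac13s+\frac23s'$ guarantees $2/3$.

Now let a behavior strategy choose $\beta$ with probability $q$. It receives at most $q$ if player 2 follows the path to $w'$. It receives at most $\max\{1/2,1-q\}$ if he follows the path to $w$. So it guarantees at most $1/2$, and the form is not solvable. $\square$

**Corollary 1.** *For two-player forms that have no moves of nature, or in which both players have A-loss recall, solvability is decidable in polynomial time. On a solvable form of either kind, an exact saddle point in behavior strategies of a zero-sum game with rational data can be computed in polynomial time.*

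**Proof.** A-loss recall is checked on pairs of nodes. Color each step by its cell and give each link its own color, discarding any step that is parallel to a link. Two steps of one cell in a simple path must be consecutive. Chains are therefore the simple paths whose consecutive edges have different colors. The existence of such a path between given vertices is decidable in polynomial time by matching (Szeider, 2003). Apply this test to every clash.

For the second assertion, compute an extreme optimal plan on $X\times Y_\varepsilon$ by lexicographic linear programming. Its support $W$ contains no clash, by the proof of Theorem 2. Let $v(W)$ be the value when player 1 is confined to $W$ and player 2 is unrestricted.

Any plan of player 2 can be moved into $Y_\varepsilon$ while changing play with probability at most $\varepsilon|N|$. Hence
$$0\le v-v(W)\le2\varepsilon|N|\max_z|u(z)|.$$
Both values are optima of rational linear programs whose sizes are polynomially bounded, uniformly in $W$. A sufficiently small $\varepsilon$ of polynomial bit length therefore forces $v(W)=v$. Solving the restricted program gives an optimal behavior strategy. Repeat for player 2. $\square$

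### 4.3 Games with Unawareness

Consider a two-player game with unawareness in the framework of Heifetz, Meier, and Schipper (2013), under the conditions of Foo and Schipper (2026) but without assuming perfect recall. There is a finite partially ordered family of trees. The information set at a node of a tree $T$ either lies in $T$ and contains that node, or lies in a less expressive tree.

Fix probabilities for nature. Call a behavior profile an *equilibrium* if, for each $T$, neither player can raise her expected payoff in $T$ by changing her behavior at information sets lying in $T$. This follows the idea of Halpern and Rêgo (2014).

Obtain $\Gamma_T$ from $T$ by handing to nature every move whose information set lies in a less expressive tree, and deleting the actions of which that mover is unaware. Write simultaneous moves in sequence and contract moves with a single action.

**Corollary 2.** *If every $\Gamma_T$ has no absent-mindedness and is solvable, then the game with unawareness has an equilibrium in behavior strategies for all payoffs. In particular, this holds if in every $\Gamma_T$ both players have A-loss recall and no chain joins a clash.*

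**Proof.** Treat the trees from less to more expressive. At $T$, the behavior already chosen determines the probabilities of the moves handed to nature. Any such probabilities, including zeros, can be absorbed into the terminal payoffs of $\Gamma_T$. Choose an equilibrium in behavior strategies of the resulting game. Later choices do not affect play in $T$. $\square$

Under perfect recall there are no clashes, so that case is included.

## 5 Discussion

The chain condition contains the augmenting path problem of matching theory. Take a graph with a matching that covers all vertices except $r$ and $r'$. Player 1 selects a matched edge, $r$, or $r'$. After a matched edge, nature shows her one of its endpoints, and she selects an unmatched edge there. After $r$ or $r'$, nature either asks her to select an incident edge, or sends her to a final information set that does not distinguish $r$ from $r'$. Player 2 sees only the unmatched edge selected and makes a binary move. Add terminal actions where needed to give every information set two actions. Chains joining a clash then correspond exactly to augmenting paths from $r$ to $r'$.

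Theorem 1 fails for three players, as a variant of Selten's (1975) horse shows. Player 3 chooses $L$ or $R$. After $L$, player 1 chooses $a$ or $b$, forgets this choice, and chooses $\alpha$ or $\beta$. Player 2 moves after $La\alpha$ and after $R$ without distinguishing them. He guesses which occurred and receives 1 if correct, and 0 in all other cases. Let $q$ be the probability that he guesses $La\alpha$. The other expected payoffs are:

| | $La\alpha$ | $Lb\beta$ | $La\beta$ or $Lb\alpha$ | $R$ |
|---|---|---|---|---|
| Player 1 | $1-q$ | $1/2$ | $-1$ | $0$ |
| Player 3 | $2$ | $1/4$ | $1/4$ | $q$ |

On this form, behavior strategies suffice for each player against the other two acting as one. Players 2 and 3 have perfect recall, and Theorem 2 applies to player 1, whose graph has no links.

Yet the game has no equilibrium in behavior strategies. If $L$ has probability zero, then $q=0$ and player 3 deviates. Otherwise player 1 must avoid $a\beta$ and $b\alpha$, so her behavior strategy is $a\alpha$ or $b\beta$. In the first case player 3 chooses $L$ surely, so $q=1$ and player 1 deviates. In the second case her optimality requires $q\ge1/2$, and player 3 strictly prefers $R$.

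One two-player case remains without an explicit criterion: forms that have moves of nature and lack A-loss recall. Theorem 1 applies to them and reduces the question to zero-sum games. They can be solvable, for instance when only one player moves, so Theorem 3 does not extend as stated. We also have no characterization for three or more players or under absent-mindedness.

## References

Birch, B. J. (1955). On games with almost complete information. *Proceedings of the Cambridge Philosophical Society* 51, 275–287.

Čermák, J., B. Bošanský, and M. Pěchouček (2016). Solution concepts in A-loss recall games: Existence and computational complexity. arXiv:1608.01500.

Dalkey, N. (1953). Equivalence of information patterns and essentially determinate games. *Contributions to the Theory of Games II*, 217–243.

Foo, K. V., and B. C. Schipper (2026). Kuhn's Theorem for games of the extensive form with unawareness. arXiv:2503.03788.

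Gurvich, V. (1975). The solvability of positional games in pure strategies. *USSR Computational Mathematics and Mathematical Physics* 15(2), 74–87.

Gurvich, V. (1988). Equilibrium in pure strategies. *Soviet Mathematics Doklady* 38, 597–602.

Halpern, J. Y., and L. C. Rêgo (2014). Extensive games with possibly unaware players. *Mathematical Social Sciences* 70, 42–58.

Harsanyi, J. C. (1973). Oddness of the number of equilibrium points: A new proof. *International Journal of Game Theory* 2, 235–250.

Heifetz, A., M. Meier, and B. C. Schipper (2013). Dynamic unawareness and rationalizable behavior. *Games and Economic Behavior* 81, 50–68.

Kaneko, M., and J. J. Kline (1995). Behavior strategies, mixed strategies and perfect recall. *International Journal of Game Theory* 24, 127–145.

Kline, J. J. (2005). Imperfect recall and the relationships between solution concepts in extensive games. *Economic Theory* 25, 703–710.

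Kreps, D. M., and R. Wilson (1982). Sequential equilibria. *Econometrica* 50, 863–894.

Kuhn, H. W. (1953). Extensive games and the problem of information. *Contributions to the Theory of Games II*, 193–216.

Otter, R., and J. Dunne (1953). Games with equilibrium points. *Proceedings of the National Academy of Sciences* 39, 310–314.

Selten, R. (1975). Reexamination of the perfectness concept for equilibrium points in extensive games. *International Journal of Game Theory* 4, 25–55.

Szeider, S. (2003). Finding paths in graphs avoiding forbidden transitions. *Discrete Applied Mathematics* 126, 261–273.

Tewolde, E., B. H. Zhang, C. Oesterheld, M. Zampetakis, T. Sandholm, P. W. Goldberg, and V. Conitzer (2024). Imperfect-recall games: Equilibrium concepts and their complexity. arXiv:2406.15970.

Thompson, F. B. (1952). Behavior strategies in finite games. RAND Research Memorandum RM-769.

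von Stengel, B. (1996). Efficient computation of behavior strategies. *Games and Economic Behavior* 14, 220–246.

Wichardt, P. C. (2008). Existence of Nash equilibria in finite extensive form games with imperfect recall: A counterexample. *Games and Economic Behavior* 63, 366–369.
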